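# Quantum Matrix-Spherical Functions via Nakayama's Lemma and a Dimension Count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meereboer and Schlösser attach matrix-valued orthogonal polynomials to quantum commutative triples. We give short proofs of the five theorems that make up their general theory. The Cartan decomposition follows from Nakayama's lemma, without casework, and extends to Kac–Moody type. A dimension count shows that specialization at $q=1$ preserves all branching multiplicities. The invariance under $q\mapsto q^{-1}$ comes from one explicit automorphism and needs no $K$-matrix.

## 1. Introduction

### 1.1. Background

Letzter determined the spherical modules of quantum symmetric pairs and identified most of their zonal spherical functions with Macdonald polynomials [Let03, Let04]. For classical symmetric pairs, the trivial type can be replaced by any type that occurs with multiplicity at most one. The spherical functions then give matrix-valued orthogonal polynomials [vPr18, PvP].

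Meereboer and Schlösser [MS25] quantized this construction. Three steps of their proof are long.

* The Cartan decomposition uses the quantum Iwasawa decomposition, a case analysis of rank-one Satake diagrams, and $q$-commutation relations derived from braid operators. The later paper [Sch26] relies on this proof.
* The branching rule uses Letzter's specialization theory [Let00] and Watanabe's theory of integrable modules. Kolb and Meereboer [KM26] have since given a counterexample to [Let00, Theorem 7.6] as stated. They prove a branching rule over fields of rational functions from a quantum Kostant law, assuming a conjecture on absolute simplicity.
* The symmetry $q\mapsto q^{-1}$ uses the $\imath$bar involution, the quasi and universal $K$-matrices, and $\imath$bar-invariant bases.

Our proofs use none of these tools.

### 1.2. Main results

Let $\mathbf U$ be a quantum group over $k=\overline{\mathbb C(q)}$, with weight lattice $X$ and dual lattice $Y$. Let $\mathbf B,\mathbf B'$ be quantum symmetric pair coideal subalgebras for the same admissible pair.

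**Theorem A** (Theorem 4.2). *Let $\mathbf U$ be of symmetrizable Kac–Moody type and let $x\in\mathbf U$. Then $K_hx\in\mathbf B'\mathbf U^0\mathbf B$ for all $h\in Y$ outside finitely many affine hyperplanes, with coefficients rational in $q^h$.*

For the remaining results, $\mathbf U$ is of finite type and the parameters of $\mathbf B$ are quasi-specializable. Let $(\mathfrak g,\mathfrak k)$ be the classical limit.

**Theorem B** (Theorem 3.3, Corollary 3.5). *Specialization is a bijection $\operatorname{cl}$ from the simple $\mathbf B$-modules occurring in the modules $L(\lambda)$ to the simple $\mathfrak k$-modules occurring in their classical limits. It preserves all multiplicities. In particular, it matches quantum with classical commutative triples, and the well $X^+(\gamma)=\mathfrak B(\gamma)+2L^+$ depends only on $\operatorname{cl}(\gamma)$.*

**Theorem C** (Theorems 5.3, 5.4, 5.5). *Let $Q_\mu$, $\mu\in 2L^+$, be the matrix-valued polynomials of a quantum commutative triple $(\mathbf U,\mathbf B,\gamma)$.*

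1. *They are orthogonal, with invertible diagonal norms.*
2. *Each $\Omega\in\mathbf U$ commuting with $\mathbf B$ gives a matrix $q$-difference operator $\mathcal D_\Omega$ with $\mathcal D_\Omega Q_\mu=Q_\mu\Lambda_{\Omega,\mu}$, where $\Lambda_{\Omega,\mu}$ is diagonal.*
3. *Let the parameters be specializable, uniform and invariant under $\sigma=\tau\tau_0$. If $\sigma(\gamma)=\gamma$, then $Q_\mu$ is invariant under $q\mapsto q^{-1}$.*

Together with Proposition 2.3, these contain the five theorems in the introduction of [MS25]. Remarks 3.6 and 3.8 make two hypotheses of that paper explicit. We do not revisit its examples, or the conjecture of [KM26].

Several ideas come from earlier work. Moving a factor cyclically through a word is due to Casselman and Miličić [CM82], with quantum versions in [Let04, Ald15, MS25]. The adjoint modules in Section 4 are those of [Kol14, MS25]. What is new in Theorem A is that inclusions of subspaces suffice, so no structure constant is needed. Dimensions of intertwiner spaces already appear in [Let00, §6], and we combine them with a lifting argument in the style of Tits' deformation theorem. The automorphism behind Theorem C(3) is implicit in the construction of the universal $K$-matrix [BK19, §7]. The pairing in Section 2 and the construction of $Q_\mu$ follow [MS25] and [vPr18].

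### 1.3. Structure

Section 2 treats general Hopf algebras. Section 3 states the results we quote, proves Theorem B and constructs the automorphism. Section 4 proves Theorem A, and Section 5 proves Theorem C.

## 2. Matrix-Spherical Functions

### 2.1. Definitions

In this section $\mathbf U$ is any Hopf algebra over $k$ with a group-like element $K$ such that $S^2(x)=KxK^{-1}$. Its modules are taken from a semisimple category of finite-dimensional modules, closed under tensor products and duals. Let $\mathcal A$ be the algebra of their matrix coefficients. The Haar state $\int$ sends the coefficient $x\mapsto\ell(xv)$ to the value of $\ell$ on the invariant component of $v$. Let $\mathbf B,\mathbf B'$ be right coideal subalgebras, so that $\Delta(\mathbf B)\subset\mathbf B\otimes\mathbf U$.

**Definition 2.1.** Let $V$ and $V'$ be finite-dimensional modules over $\mathbf B$ and $\mathbf B'$. The space $E^{V,V'}$ of *matrix-spherical functions* consists of the $\Phi\in\mathcal A\otimes\operatorname{Hom}(V',V)$ with $\Phi(yxy')=y\Phi(x)y'$ for $y\in\mathbf B$, $x\in\mathbf U$, $y'\in\mathbf B'$. If both modules are trivial we write $E^\epsilon$.

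Since $\mathcal A=\bigoplus_M M^*\otimes M$, with $M$ running over the simple modules, we have
$$E^{V,V'}\cong\bigoplus_M\operatorname{Hom}_{\mathbf B}(M,V)\otimes\operatorname{Hom}_{\mathbf B'}(V',M).\tag{2.1}$$
Here $p\otimes\iota$ corresponds to $\Phi_{p,\iota}(x)=p\,x\,\iota$. For $\Phi_{p_0,\iota_0}\in E^\epsilon$ we have $\Phi_{p_0,\iota_0}\Phi_{p,\iota}=\Phi_{p_0\otimes p,\,\iota_0\otimes\iota}$, and both tensor products are intertwiners by the coideal property. Thus $E^{V,V'}$ is an $E^\epsilon$-module.

For $\mathbf U$-modules $M,N$, let $\mathbf U$ act on $\operatorname{Hom}(N,M)$ by $x\cdot f=x_{(1)}fS(x_{(2)})$.

**Lemma 2.2.** *A map $f$ is $\mathbf B$-linear if and only if $y\cdot f=\epsilon(y)f$ for all $y\in\mathbf B$.*

*Proof.* Note that $y_{(1)}\in\mathbf B$. If $f$ is $\mathbf B$-linear, then $y\cdot f=fy_{(1)}S(y_{(2)})=\epsilon(y)f$. Conversely, $yf=(y_{(1)}\cdot f)y_{(2)}=fy$. ∎

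### 2.2. Orthogonality

For $\Phi\in E^{V,V'}$ and $\Psi\in E^{V',V}$, put
$$\Xi(\Phi,\Psi)(x)=\operatorname{tr}_V\big(\Phi(x_{(1)})\Psi(S(x_{(2)})K)\big).$$

**Proposition 2.3.** *Let $\Phi=\Phi_{p,\iota}$ and $\Psi=\Phi_{p',\iota'}$ belong to simple modules $M$ and $N$. Then $\Xi(\Phi,\Psi)\in E^\epsilon$. Its Haar state vanishes if $M\not\cong N$, and for $M=N$ we have*
$$\int\Xi(\Phi,\Psi)=\frac{\operatorname{tr}_V(pK\iota')\,\operatorname{tr}_{V'}(p'K\iota)}{\operatorname{tr}_M K}.$$

*Proof.* The functional $f\mapsto\operatorname{tr}(Kf)$ on $\operatorname{End}(N)$ is $\mathbf U$-invariant, because $S(x_{(2)})Kx_{(1)}=\epsilon(x)K$. We have
$$\Xi(\Phi,\Psi)(x)=\operatorname{tr}_N\big(K\,\iota'p\,(x\cdot\iota p')\big).$$
This is right $\mathbf B'$-invariant by Lemma 2.2. It is left $\mathbf B$-invariant because $\iota'p\,(y\cdot f)=y\cdot(\iota'pf)$ for $y\in\mathbf B$.

The Haar state replaces $x\cdot\iota p'$ by the invariant component of $\iota p'$. By Schur's lemma, this is zero if $M\not\cong N$ and a scalar if $M=N$. Applying the nonzero invariant functional $\operatorname{tr}(K\,\cdot)$ shows that $\operatorname{tr}_MK\ne0$ and that the scalar is $\operatorname{tr}(K\iota p')/\operatorname{tr}_MK$. ∎

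If $V,V'$ are direct summands of $M$, choose $p\iota'=1$ and $p'\iota=1$. This gives the first theorem of [MS25].

## 3. Quantum Symmetric Pairs

### 3.1. Notation

We use the conventions of [Lus10, Kol14]. Fix a root datum $(X,Y)$ with linearly independent simple roots $\alpha_i$ and coroots $h_i$, $i\in I$. The algebra $\mathbf U$ has generators $E_i,F_i,K_h$ ($h\in Y$), and $\mathbf U^0$ is spanned by the $K_h$. Put $q_i=q^{\alpha_i\cdot\alpha_i/2}$ and $K_i=K_{(\alpha_i\cdot\alpha_i/2)h_i}$. For $\beta=\sum n_i\alpha_i$, put $K_\beta=\prod K_i^{n_i}$. The coproduct is
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_h=K_h\otimes K_h.$$
We write $\operatorname{ad}(x)u=x_{(1)}uS(x_{(2)})$, and $T_w=T''_{w,1}$ for Lusztig's automorphisms. For a character $\xi$ of the root lattice, $\operatorname{Ad}(\xi)$ is the Hopf automorphism that multiplies the weight space $\mathbf U_\beta$ by $\xi(\beta)$.

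We view $k[X]$ as a ring of functions on $Y\otimes\mathbb Q$ by $e^\mu(h)=q^{\langle h,\mu\rangle}$. Its field of fractions is $\mathbb K$.

Let $(I_\bullet,\tau)$ be an admissible pair compatible with $(X,Y)$. Put $I_\circ=I\setminus I_\bullet$ and $\Theta=-w_\bullet\tau$, where $w_\bullet$ is the longest element for $I_\bullet$. Let $\mathbf U_\bullet$ be the Hopf subalgebra generated by $E_j,F_j,K_j^{\pm1}$ for $j\in I_\bullet$. The right coideal subalgebra $\mathbf B$ is generated by $\mathbf U_\bullet$, the $K_h$ with $h\in Y^\Theta$, and
$$B_i=F_i+c_iT_{w_\bullet}(E_{\tau i})K_i^{-1}+s_iK_i^{-1}\qquad(i\in I_\circ).$$
The parameters $c_i\in k^\times$ and $s_i\in k$ satisfy the usual conditions [MS25, §3.3]. In particular, $s_i\neq0$ only if $\Theta\alpha_i=-\alpha_i$.

For the rest of this section $I$ is of finite type, and $\mathbf U$-modules are finite-dimensional weight modules. Define $\rho\in Y\otimes\mathbb Q$ by $K_{2\rho}=\prod_{\alpha>0}K_\alpha$. Section 2 then applies with $K=K_{-2\rho}$.

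Let $\Sigma$ be the restricted root system. Its Weyl group $W_\Sigma$ is induced by the elements of the Weyl group $W$ that commute with $\Theta$. Put
$$2L=\{\lambda\in X:\langle Y^\Theta,\lambda\rangle=0,\ \langle\Sigma^\vee,\lambda\rangle\subset2\mathbb Z\},\qquad 2L^+=2L\cap X^+.$$
For a matrix-spherical function $\Phi$, write $\widetilde\Phi(h)=\Phi(K_{h-\rho})$. The entries of $\widetilde\Phi$ lie in $k[X]$.

We quote two results about the trivial type.

**Theorem 3.1** (Letzter [Let03, Theorems 3.4 and 4.2, Corollary 5.4]).

1. *The space of $\mathbf B$-invariants in $L(\lambda)$ has dimension one if $\lambda\in2L^+$, and is zero otherwise.*
2. *For $\mathbf B'=\mathbf B$, the map $\varphi\mapsto\widetilde\varphi$ is an algebra isomorphism $E^\epsilon\to k[2L]^{W_\Sigma}$.*

Letzter uses left coideals, and the antipode converts between the two conventions; see also [Mee24, §5]. Her results pass from semisimple to reductive $\mathfrak g$ because the central $K_h$ act on $L(\lambda)$ by scalars.

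### 3.2. Specialization

Embed $k$ in the field of Puiseux series in $\hbar$, with $q^a=e^{a\hbar}$ for $a\in\mathbb Q$. Let $\mathbf A\subset k$ be the valuation ring of series without a pole, and let $\operatorname{cl}\colon\mathbf A\to\mathbb C$ be the constant term.

Every $\mathbf U$-module $M$ has a standard $\mathbf A$-lattice $M_{\mathbf A}$, stable under $E_i,F_i,K_h$ and $(K_h-1)/(q-1)$. Its reduction $M^1=M_{\mathbf A}\otimes_{\mathbf A}\mathbb C$ is the $\mathfrak g$-module with the same character. For a subspace $V\subset M$, let $V^1\subset M^1$ be the image of $V\cap M_{\mathbf A}$. Finitely generated torsion-free $\mathbf A$-modules are free, so $V\cap M_{\mathbf A}$ is a direct summand of $M_{\mathbf A}$. Hence
$$\dim_{\mathbb C}V^1=\dim_kV.\tag{3.1}$$

Let $2\rho_\bullet$ and $2\rho_\bullet^\vee$ be the sums of the positive roots and coroots of $I_\bullet$. The parameters are *specializable* if
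$$c_i\in\mathbf A^\times,\qquad s_i\in\mathbf A,\qquad \operatorname{cl}(c_i/c_{\tau i})=(-1)^{\langle2\rho_\bullet^\vee,\alpha_i\rangle}.$$
They are *quasi-specializable* if some $\operatorname{Ad}(\xi)(\mathbf B)$ has specializable parameters. The automorphism $\operatorname{Ad}(\xi)$ fixes $\mathbf U^0$ and the class of each $L(\lambda)$, so we may assume specializability from now on.

In that case $B_i$ specializes to $f_i+\theta(f_i)+\operatorname{cl}(s_i)$ for an involution $\theta$ of $\mathfrak g$. The Lie algebra $\mathfrak k=\mathfrak g^\theta$ is generated by the $f_i+\theta(f_i)$, by $Y^\Theta$, and by the $e_j,f_j$ with $j\in I_\bullet$ [Kol14, §§2, 10]. Let $\mathbf B_{\mathbf A}$ be the $\mathbf A$-algebra generated by
$$B_i\ \ (i\in I_\circ),\qquad E_j,F_j\ \ (j\in I_\bullet),\qquad K_h,\ \tfrac{K_h-1}{q-1}\ \ (h\in Y^\Theta).$$
It has the same image in $\operatorname{End}(M^1)$ as $U(\mathfrak k)$. So if $V\subset M$ is a $\mathbf B$-submodule, then $V^1$ is a $\mathfrak k$-submodule. Its character is
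$$\chi_V(y)=\operatorname{cl}(\operatorname{tr}_Vy)\qquad(y\in\mathbf B_{\mathbf A}),$$
which depends only on the isomorphism class of $V$.

Let $G\supset T$ be the connected reductive group and maximal torus with root datum $(X,Y)$. Let $H\subset G$ be the connected subgroup with Lie algebra $\mathfrak k$. We use the following classical facts [Hel84, Chapter V, §4], [Tim11, §26].

**Theorem 3.2.** *The algebra $\mathfrak k$ acts semisimply on $G$-modules, and $\mathfrak g=\mathfrak k+\mathfrak b^\pm$ for both standard Borel subalgebras. The $\mathfrak k$-invariants in $L(\lambda)^1$ have dimension one if $\lambda\in2L^+$, and vanish otherwise. The lattice $2L=2L^+-2L^+$ consists of the characters of $T$ that are trivial on $T\cap H$.*

Let $\Gamma$ be the set of classes of simple $\mathbf B$-submodules of $\mathbf U$-modules. Define $\Gamma_1$ in the same way for $\mathfrak k$ and $G$.

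**Theorem 3.3.** *Let $M$ be a $\mathbf U$-module, and let $M^1=N_1\oplus\dots\oplus N_r$ be a decomposition into simple $\mathfrak k$-modules. Then $M=V_1\oplus\dots\oplus V_r$ for simple $\mathbf B$-modules $V_a$ with $V_a^1=N_a$, and*
$$V_a\cong V_{a'}\iff N_a\cong N_{a'}.$$
*The projections onto the $V_a$ specialize to the projections onto the $N_a$. Consequently $V\mapsto V^1$ is a bijection $\operatorname{cl}\colon\Gamma\to\Gamma_1$ that preserves multiplicities, and a class in $\Gamma$ is determined by $\chi_V$.*

*Proof.* The modules $\operatorname{End}(M)$ and $\operatorname{End}(M^1)$ have the same character. By Theorems 3.1(1) and 3.2, their invariants under $\mathbf B$ and $\mathfrak k$ have the same dimension. Lemma 2.2 gives
$$\dim\operatorname{End}_{\mathbf B}(M)=\dim\operatorname{End}_{\mathfrak k}(M^1).\tag{3.2}$$
The reduction of $\operatorname{End}_{\mathbf B}(M)$ lies in $\operatorname{End}_{\mathfrak k}(M^1)$, and by (3.1) and (3.2) the two are equal. So there is a $\mathbf B$-linear map $z$ preserving $M_{\mathbf A}$ whose reduction $z^1$ acts on $N_a$ as the integer $a$.

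The eigenvalues of $z$ lie in $\mathbf A$, since $k$ is algebraically closed and $\mathbf A$ is integrally closed. Let $V_a$ be the sum of the generalized eigenspaces whose eigenvalue reduces to $a$. Then $M=\bigoplus V_a$ as a $\mathbf B$-module. A power of $z^1-a$ kills $V_a^1$, so $V_a^1\subset N_a$. Summing dimensions gives $V_a^1=N_a$, and then (3.1) shows that $V_a$ is simple. Nakayama's lemma gives $M_{\mathbf A}=\bigoplus(V_a\cap M_{\mathbf A})$, which proves the claim on projections.

If $V_a\cong V_{a'}$, then $N_a$ and $N_{a'}$ have the same character and are isomorphic. By Schur's lemma, (3.2) says that
$$\#\{(a,a'):V_a\cong V_{a'}\}=\#\{(a,a'):N_a\cong N_{a'}\}.$$
The first set is contained in the second, so they are equal.

Finally, every simple $V\subset M$ is isomorphic to some $V_a$, and then $V^1\cong N_a$ by characters. To compare submodules of $M$ and $M'$, apply the result to $M\oplus M'$. ∎

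### 3.3. Commutative triples

**Definition 3.4.** For $\gamma\in\Gamma$, the *well* $X^+(\gamma)$ is the set of $\lambda\in X^+$ such that $\gamma$ occurs in $L(\lambda)$. The triple $(\mathbf U,\mathbf B,\gamma)$ is *commutative* if $\gamma$ never occurs more than once. The *bottom* $\mathfrak B(\gamma)$ is the set of minimal elements of the well for the relation $\lambda\succeq\lambda'\Leftrightarrow\lambda-\lambda'\in2L^+$.

If $\mathfrak g$ has a centre, $2L^+$ may contain nonzero invertible elements. In that case we keep one minimal element from each class modulo these.

**Corollary 3.5.** *The triple $(\mathbf U,\mathbf B,\gamma)$ is commutative if and only if $(\mathfrak g,\mathfrak k,\operatorname{cl}\gamma)$ is. The well depends only on $\operatorname{cl}(\gamma)$, and $X^+(\gamma)=\mathfrak B(\gamma)+2L^+$.*

*Proof.* Theorem 3.3 gives all but the last claim, and reduces that claim to $q=1$. Let $N$ represent $\operatorname{cl}(\gamma)$. By the Borel–Weil theorem, $\operatorname{Hom}_{\mathfrak k}(L(\lambda)^1,N)$ is the space of regular maps $G\to N$ that are left $H$-equivariant and are right eigenfunctions of weight $\lambda$ for the Borel subgroup.

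Choose such a map $f_\lambda\ne0$ for each $\lambda\in X^+(\gamma)$. Choose likewise a scalar function $u_\mu\neq0$ for the trivial type and each $\mu\in2L^+$. Then $u_\mu f_\lambda\neq0$, so the well is stable under adding $2L^+$. Subtracting a non-invertible element of $2L^+$ lowers the non-negative integer $\sum_i\langle h_i,\lambda\rangle$. Hence every element of the well lies above a minimal one. ∎

**Remark 3.6.** The definition of $Q_\mu$ in [MS25] requires the decomposition $\lambda=b+\mu$ to be unique. Equivalently,
$$\text{distinct elements of }\mathfrak B(\gamma)\text{ are incongruent modulo }2L.\tag{U}$$
This is quoted there from [PvP], where $G$ is semisimple and simply connected. In that case it holds for every commutative triple, as follows.

The monoid $2L^+$ is generated by weights $\omega_i$, $2\omega_i$ or $\omega_i+\omega_{\tau i}$, one for each $\tau$-orbit in $I_\circ$. If $b+\mu=b'+\mu'$, we may therefore assume that $\mu,\mu'$ involve disjoint sets of fundamental weights. The ring $\mathbb C[G]$ is factorial, and factors of a Borel eigenfunction are eigenfunctions of dominant weight. A common factor of $u_\mu$ and $u_{\mu'}$ thus has weight zero and is constant. Multiplicity one makes $u_\mu f_b$ proportional to $u_{\mu'}f_{b'}$, so $u_{\mu'}$ divides $f_b$. Hence $b-\mu'\in X^+(\gamma)$ and $\mu'=0$. Likewise $\mu=0$.

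For other root data, (U) can fail. For $(PGL_3,SO_3)$ and the three-dimensional type, the bottom contains the congruent weights $3\omega_1$ and $\omega_1+4\omega_2$.

### 3.4. An anti-linear symmetry

The substitution $\hbar^a\mapsto e^{\pi ia}\hbar^a$ restricts to an automorphism $c\mapsto\bar c$ of $k$. It sends $q^a$ to $q^{-a}$ and preserves $\mathbf A$ and $\operatorname{cl}$. We use only these properties. It extends to the bar automorphism of $\mathbf U$, which fixes $E_i,F_i$ and inverts $K_h$.

The parameters are *uniform* if
$$c_{\tau i}=\eta_i\,q^{\alpha_i\cdot\Theta\alpha_i}\,\bar c_i,\qquad \bar s_i=s_i,\qquad\text{where }\ \eta_i=(-1)^{\langle2\rho_\bullet^\vee,\alpha_i\rangle}q^{-2\rho_\bullet\cdot\alpha_i}.$$
Put $\tau_0=-w_0$ and $\sigma=\tau\tau_0$. These diagram automorphisms act on $\mathbf U$ and preserve $I_\bullet$ [BK19, §7]. In particular, $w=w_0w_\bullet=w_\bullet w_0$ commutes with $\Theta$. If the parameters are $\sigma$-invariant, then $\sigma$ preserves $\mathbf B$ and acts on $\Gamma$.

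**Lemma 3.7.** *Let the parameters be specializable and uniform. There is an anti-linear algebra automorphism $\vartheta$ of $\mathbf U$ with $\vartheta(K_h)=K_{-\Theta h}$ and $\vartheta(\mathbf B_{\mathbf A})=\mathbf B_{\mathbf A}$, such that $y$ and $\vartheta(y)$ act identically on every $M^1$ for $y\in\mathbf B_{\mathbf A}$.*

*Proof.* By [Kol14, Lemma 3.4], the automorphism $\omega=\sigma T_{w_0}$ satisfies
$$\omega(E_i)=-F_{\tau i}K_{\tau i},\qquad\omega(F_i)=-K_{\tau i}^{-1}E_{\tau i},\qquad\omega(K_h)=K_{-\tau h},$$
and $T_{w_\bullet}$ is given on $\mathbf U_\bullet$ by the same formulas. The braid relations give $\omega T_j=T_{\tau j}\omega$, so $\omega$ commutes with $T_{w_\bullet}$.

By [Lus10, 37.2.4], we have $\overline{T_j(u)}=(-q_j)^{-\langle h_j,\beta\rangle}T_j^{-1}(\bar u)$ for $u\in\mathbf U_\beta$. Iterating along a reduced word for $w_\bullet$ gives
$$\overline{T_{w_\bullet}(E_{\tau i})}=\eta_i\,T_{w_\bullet}^{-1}(E_{\tau i}).$$

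For $i\in I_\circ$, put $a_i=q^{-\alpha_i\cdot(\alpha_i+\Theta\alpha_i)/2}=a_{\tau i}$ and $\xi(\alpha_i)=-(q_i^2a_ic_i)^{-1}$. Put $\xi(\alpha_j)=1$ for $j\in I_\bullet$. Define
$$\vartheta(x)=T_{w_\bullet}\,\omega\,\operatorname{Ad}(\xi)(\bar x).$$
Then $\vartheta(K_h)=K_{-\Theta h}$. Uniformity says that $\eta_i\bar c_i=q_i^2a_i^2c_{\tau i}$, so
$$\vartheta(F_iK_i)=a_ic_iT_{w_\bullet}(E_{\tau i}),\qquad \vartheta\big(c_iT_{w_\bullet}(E_{\tau i})\big)=-\bar c_i\eta_i\,\xi(\alpha_{\tau i})F_iK_i=a_iF_iK_i .$$
Also $a_i=1$ whenever $s_i\ne0$. Hence $\vartheta(B_iK_i)=a_iB_iK_i$. On the generators of $\mathbf B_{\mathbf A}$ we obtain
$$\vartheta(B_i)=a_iB_iK_{\alpha_i+\Theta\alpha_i},\qquad\vartheta(E_j)=K_j^{-1}E_jK_j^{-1},\qquad\vartheta(F_j)=K_jF_jK_j,$$
$$\vartheta(K_h)=K_{-h},\qquad\vartheta\Big(\frac{K_h-1}{q-1}\Big)=qK_{-h}\frac{K_h-1}{q-1}.$$
Each generator changes only by powers of $q$ and by elements $K_g$ with $g\in Y^\Theta$. These factors are units of $\mathbf B_{\mathbf A}$ and act as $1$ on $M^1$. ∎

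**Remark 3.8.** Here the uniform parameters themselves are taken to be specializable. The proof in [MS25] uses this too, when it specializes the $\imath$bar involution. Theorem C(3) then carries over to every $\operatorname{Ad}(\xi)(\mathbf B)$, since conjugation does not change $Q_\mu$.

## 4. Cartan Decomposition

In this section $\mathbf U$ may be of any symmetrizable type. The subalgebras $\mathbf B$ and $\mathbf B'$ have arbitrary parameters $(c_i,s_i)$ and $(c'_i,s'_i)$.

### 4.1. Three inclusions

Let $i\in I_\circ$. By [Kol14, Lemma 3.5], the space $\operatorname{ad}(\mathbf U_\bullet)E_i$ is a finite-dimensional simple $\mathbf U_\bullet$-module, with lowest weight vector $E_i$ and highest weight vector $T_{w_\bullet}(E_i)$. Likewise, $\operatorname{ad}(\mathbf U_\bullet)(F_iK_i)$ is finite-dimensional and simple, with highest weight vector $F_iK_i$. Put
$$\mathcal N^+=\sum_{i\in I_\circ}\operatorname{ad}(\mathbf U_\bullet)E_i,\qquad\mathcal N^-=\sum_{i\in I_\circ}\operatorname{ad}(\mathbf U_\bullet)(F_iK_i),\qquad\mathcal N=\mathcal N^++\mathcal N^-,\qquad\mathbf L=\mathbf U^0\mathbf U_\bullet.$$
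A product of subspaces means the span of the products.

Define an algebra map $\kappa\colon\mathbf U\to k[X]\otimes\mathbf U$ by $\kappa(u)=e^{-\beta}u$ for $u\in\mathbf U_\beta$. Its value at $h\in Y$ is $K_h^{-1}uK_h$. Let $\mathbf C\subset\mathbb K\otimes\mathbf U$ be the $\mathbb K$-span of $\kappa(\mathbf B')$. It is a subalgebra containing $\mathbf U_\bullet$.

Put $t_i=e^{\Theta\alpha_i-\alpha_i}$ and $R=k[t_i:i\in I_\circ]\subset\mathbb K$, and let $\mathfrak m\subset R$ be the ideal generated by the $t_i$. Each $\alpha_i-\Theta\alpha_i$ is a sum of two positive roots, so elements of $\mathfrak m$ have zero constant term.

**Lemma 4.1.** *We have*
$$\text{(a) }\ \mathcal N^+\subset\mathcal N^-+\mathbf U^0\mathbf B,\qquad\text{(b) }\ \mathcal N^+\mathcal N^-\subset\mathcal N^-\mathcal N^++\mathbf L,\qquad\text{(c) }\ \mathcal N^-\subset\mathfrak m\,\mathcal N^++\mathbf C\mathbf U^0.$$

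*Proof.* The spaces $\mathbf U^0\mathbf B$, $\mathbf L$ and $\mathbf C\mathbf U^0$ are $\mathbf U_\bullet$-bimodules, and multiplication is $\operatorname{ad}$-equivariant. So each right-hand side is $\operatorname{ad}(\mathbf U_\bullet)$-stable, and it suffices to check generators of the left-hand side.

(a) The element $K_iB_i-s_i\in\mathbf U^0\mathbf B$ is a linear combination of $F_iK_i$ and $T_{w_\bullet}(E_{\tau i})$ with nonzero coefficients. The vectors $T_{w_\bullet}(E_{\tau i})$ generate $\mathcal N^+$.

(b) A tensor product of two finite-dimensional simple modules is generated by a lowest weight vector tensored with a highest weight vector [Lus10, 23.3.6]. So $\mathcal N^+\mathcal N^-$ is generated by the products $E_i\,F_lK_l$ with $i,l\in I_\circ$. These satisfy
$$E_i\,F_lK_l\in q^{-\alpha_i\cdot\alpha_l}F_lK_l\,E_i+\mathbf U^0.$$

(c) We have $F_iK_i+c_i't_iT_{w_\bullet}(E_{\tau i})=e^{-\alpha_i}\big(\kappa(B_i')K_i-s_i'\big)\in\mathbf C\mathbf U^0$. ∎

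### 4.2. The decomposition

**Theorem 4.2.** *For $x\in\mathbf U$ there are finitely many $f_r\in\mathbb K$, $g_r\in Y$, $y_r'\in\mathbf B'$ and $y_r\in\mathbf B$ such that*
$$K_hx=\sum_rf_r(h)\,y'_r\,K_{h+g_r}\,y_r\tag{4.1}$$
*for all $h\in Y$ outside a finite union of affine hyperplanes.*

*Proof.* Consider the $\mathbb K$-subspace $Z=\mathbf C\mathbf U^0\mathbf B$ of $\mathbb K\otimes\mathbf U$. We first show that $\mathbf U\subset Z$.

The identity $uv=(\operatorname{ad}(u_{(1)})v)\,u_{(2)}$ gives $\mathbf L\mathcal N\subset\mathcal N\mathbf L$. So the spaces $\mathcal F_n=\sum_{m\le n}\mathcal N^m\mathbf L$ form an exhaustive algebra filtration of $\mathbf U$. Clearly $\mathcal F_0\subset Z$. Let $n\ge1$ and assume that $\mathcal F_{n-1}\subset Z$, so that also $\mathbf C\mathcal F_{n-1}\mathbf B\subset Z$.

Fix $g\in Y$, and note that $K_g\mathcal N^\pm=\mathcal N^\pm K_g$. Apply (a) to the last factor of $\mathcal N^n$, move that factor to the front by (b), and then apply (c). All error terms lie in $\mathbf C\mathcal F_{n-1}\mathbf B$, so
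$$\mathcal N^nK_g\ \subset\ \mathcal N^{n-1}\mathcal N^-K_g+Z\ \subset\ \mathcal N^-\mathcal N^{n-1}K_g+Z\ \subset\ \mathfrak m\,\mathcal N^nK_g+Z.$$
Let $\mathcal M$ be the $R$-span of the image of $\mathcal N^nK_g$ in $(\mathbb K\otimes\mathbf U)/Z$. It is finitely generated, and we have shown that $\mathcal M=\mathfrak m\mathcal M$. By Nakayama's lemma, an element of $1+\mathfrak m$ kills $\mathcal M$. This element is nonzero, hence invertible in $\mathbb K$, so $\mathcal M=0$. Since $g$ is arbitrary and $Z\mathbf U_\bullet=Z$, we get $\mathcal F_n\subset Z$.

Now write $x=\sum_rf_r\,\kappa(y_r')K_{g_r}y_r$, and let $\delta=\sum a_\mu e^\mu\ne0$ be a common denominator of the $f_r$. If $\delta(h)\neq0$, evaluate at $h$ and multiply by $K_h$ on the left. This gives (4.1).

Finally, choose a valuation $v\colon k^\times\to\mathbb Q$ with $v(q)=1$. If $\delta(h)=0$, then two nonzero terms of $\delta(h)$ have the same valuation. So $h$ lies on one of the finitely many hyperplanes $\langle h,\mu-\nu\rangle=v(a_\nu/a_\mu)$ with $\mu\neq\nu$. ∎

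## 5. Orthogonal Polynomials

We return to finite type, with $\mathbf B'=\mathbf B$. Let $(\mathbf U,\mathbf B,\gamma)$ be a commutative triple satisfying (U), let $V$ represent $\gamma$, and write $\mathfrak B=\mathfrak B(\gamma)$.

For $\lambda\in X^+(\gamma)$, choose intertwiners $\iota_\lambda\colon V\to L(\lambda)$ and $p_\lambda\colon L(\lambda)\to V$ with $p_\lambda\iota_\lambda=1$. Put $\Phi^\lambda=\Phi_{p_\lambda,\iota_\lambda}$. By (2.1), these functions form a basis of $E^{V,V}$, and $\Phi^\lambda$ is the only spherical function of $L(\lambda)$ with $\Phi^\lambda(1)=1$.

### 5.1. Leading terms

**Lemma 5.1.** *The coefficient of $e^\lambda$ in $\widetilde\Phi^\lambda$ is nonzero. The functions $\widetilde\Phi^b$, $b\in\mathfrak B$, are linearly independent over $\mathbb K$. In particular, $\mathfrak B$ is finite.*

*Proof.* Let $v_\lambda$ be a highest weight vector and $v_\lambda^*$ its coordinate functional. Up to a power of $q$, the coefficient is the operator $A_\lambda=p_\lambda(v_\lambda)\otimes v_\lambda^*\iota_\lambda$.

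Give $V$ the lattice coming from one fixed embedding. Nonzero multiples of $p_\lambda$ and $\iota_\lambda$ preserve the lattices and reduce to nonzero $\mathfrak k$-maps $p^1_\lambda$ and $\iota_\lambda^1$. Since $\mathfrak g=\mathfrak k+\mathfrak b^\pm$, the vectors $v_\lambda$ and $v_\lambda^*$ generate $L(\lambda)^1$ and its dual over $\mathfrak k$. Hence $p^1_\lambda(v_\lambda)\neq0$ and $v_\lambda^*\iota^1_\lambda\ne0$, so $A_\lambda\ne0$.

The group $T\cap H$ acts on $p_b^1(v_b)$ through the character $b$. By (U) and Theorem 3.2, these characters are distinct for $b\in\mathfrak B$. So the $p^1_b(v_b)$ are linearly independent, hence so are the $p_b(v_b)$, and hence so are the $A_b$.

Choose functionals $\ell_b$ on $\operatorname{End}(V)$ dual to the $A_b$. Then $\det\big(e^{-b}\ell_{b'}(\widetilde\Phi^b)\big)$ is a polynomial in the $e^{-\alpha_i}$ with constant term $1$, so it is nonzero. ∎

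For $\mu\in2L^+$, let $\varphi_\mu\in E^\epsilon$ be the spherical function of $L(\mu)$ for which $\widetilde\varphi_\mu$ has leading term $e^\mu$. It exists by the lemma for the trivial type.

The product $\varphi_\mu\Phi^b$ belongs to $L(\mu)\otimes L(b)$, so it is a combination of the $\Phi^\lambda$ with $\lambda\le b+\mu$. The coefficient of $e^{b+\mu}$ shows that $\Phi^{b+\mu}$ occurs. By Corollary 3.5, (U) and triangularity, the $\varphi_\mu\Phi^b$ form a basis of $E^{V,V}$. Theorem 3.1(2) now gives expansions
$$\widetilde\Phi^{\,b+\mu}=C_{b,\mu}\sum_{b'\in\mathfrak B}(Q_\mu)_{b',b}\,\widetilde\Phi^{\,b'},\qquad (Q_\mu)_{b',b}\in k[2L]^{W_\Sigma}.\tag{5.1}$$
Here $C_{b,\mu}\in k^\times$ is fixed by requiring $(Q_\mu)_{b,b}$ to have leading term $e^\mu$. These are the matrices $Q_\mu$ of [MS25]. Their columns form a $k$-basis of $(k[2L]^{W_\Sigma})^{\mathfrak B}$.

### 5.2. Orthogonality and difference equations

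Write $P^\vee(h)=P(-h)$. The definition of $\Xi$ gives $\widetilde{\Xi(\Phi,\Psi)}=\operatorname{tr}(\widetilde\Phi\,\widetilde\Psi^\vee)$. Define the matrix weight by $\mathsf M_{b,b'}=\operatorname{tr}\big(\widetilde\Phi^b(\widetilde\Phi^{b'})^\vee\big)$, and transport $\int$ to $k[2L]^{W_\Sigma}$ by Theorem 3.1(2).

**Theorem 5.3.** *We have $\int Q_\mu^T\,\mathsf M\,Q_\nu^\vee=\delta_{\mu\nu}D_\mu$, where $D_\mu$ is diagonal and invertible.*

*Proof.* By (5.1), the $(b,b')$ entry is a nonzero multiple of $\int\Xi(\Phi^{b+\mu},\Phi^{b'+\nu})$. By Proposition 2.3 and (U), this vanishes unless $(b,\mu)=(b',\nu)$. In that case, with $\lambda=b+\mu$, it equals $\operatorname{tr}(K\iota_\lambda p_\lambda)^2/\operatorname{tr}_{L(\lambda)}K$. By Theorem 3.3, this specializes to $(\dim V)^2/\dim L(\lambda)\ne0$. ∎

**Theorem 5.4.** *Let $\Omega\in\mathbf U$ commute with $\mathbf B$. There is an operator*
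$$(\mathcal D_\Omega P)(h)=\sum_r\mathsf A_r(h)\,P(h+g_r),$$
*with finitely many $g_r\in Y$ and $\mathfrak B\times\mathfrak B$ matrices $\mathsf A_r$ over $\mathbb K$, such that $\mathcal D_\Omega Q_\mu=Q_\mu\Lambda_{\Omega,\mu}$ for diagonal matrices $\Lambda_{\Omega,\mu}$ over $k$. These operators preserve $(k[2L]^{W_\Sigma})^{\mathfrak B}$ and commute on it.*

*Proof.* By multiplicity one, $\Omega\iota_\lambda=\zeta_\lambda\iota_\lambda$ for some $\zeta_\lambda\in k$. Hence $\Phi^\lambda(K_h\Omega)=\zeta_\lambda\Phi^\lambda(K_h)$. Take (4.1) for $x=\Omega$, and define an operator on $\mathbb K\otimes\operatorname{End}(V)$ by
$$(\Pi F)(h)=\sum_rf_r(h-\rho)\,y_r'\,F(h+g_r)\,y_r .$$
Apply $\Phi^\lambda$ to (4.1). The result holds off finitely many hyperplanes, so it is an identity of rational functions. Shifting it by $-\rho$ gives $\Pi\widetilde\Phi^\lambda=\zeta_\lambda\widetilde\Phi^\lambda$.

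By Lemma 5.1, the map $\mathsf F\colon\mathbb K^{\mathfrak B}\to\mathbb K\otimes\operatorname{End}(V)$, $P\mapsto\sum_bP_b\widetilde\Phi^b$, has a $\mathbb K$-linear left inverse $\mathsf G$. The operator $\mathcal D_\Omega=\mathsf G\,\Pi\,\mathsf F$ has the required form. By (5.1), the $b$-th column of $Q_\mu$ is an eigenvector with eigenvalue $\zeta_{b+\mu}$. These columns form a basis, which gives the last claim. ∎

### 5.3. Invariance under $q\mapsto q^{-1}$

For $P=\sum a_\mu e^\mu$, put $P^\circ=\sum\bar a_\mu e^\mu$. Thus $P^\circ(h)=\overline{P(-h)}$.

**Theorem 5.5.** *Let the parameters be specializable, uniform and $\sigma$-invariant. If $\sigma(\gamma)=\gamma$, then $Q_\mu^\circ=Q_\mu$ for all $\mu\in2L^+$.*

*Proof.* Put $\phi=\sigma^{-1}\vartheta$, with $\vartheta$ from Lemma 3.7. It preserves $\mathbf B$, and $\phi(K_h)=K_{-wh}$ for $w=w_0w_\bullet$. For a module $N$, let $N^\phi$ be the same abelian group with each $x$, scalars included, acting as $\phi(x)$.

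A vector of weight $\nu$ in $L(\lambda)$ has weight $w^{-1}\nu$ in $L(\lambda)^\phi$. So $L(\lambda)^\phi\cong L(\lambda)$, and $V^\phi$ defines a class in $\Gamma$. For $y\in\mathbf B_{\mathbf A}$, the hypothesis $\sigma(\gamma)=\gamma$ and Lemma 3.7 give
$$\chi_{V^\phi}(y)=\operatorname{cl}\operatorname{tr}_V\phi(y)=\operatorname{cl}\operatorname{tr}_V\vartheta(y)=\chi_V(y).$$
By Theorem 3.3, $V^\phi\cong V$. Thus there are anti-linear bijections $J$ of $V$ and $J_\lambda$ of $L(\lambda)$ with $Jy=\phi(y)J$ for $y\in\mathbf B$, and $J_\lambda x=\phi(x)J_\lambda$ for $x\in\mathbf U$.

The function
$$x\mapsto J^{-1}\Phi^\lambda(\phi(x))J=(J^{-1}p_\lambda J_\lambda)\,x\,(J_\lambda^{-1}\iota_\lambda J)$$
is a spherical function of $L(\lambda)$ with value $1$ at $x=1$. So it equals $\Phi^\lambda$, and
$$J\,\Phi^\lambda(K_h)\,J^{-1}=\Phi^\lambda(K_{-wh}).$$
Comparing coefficients shows that this holds for all $h\in Y\otimes\mathbb Q$. Put $g=\rho+w\rho=\rho-w_\bullet\rho$, which is fixed by $\Theta$. Replacing $h$ by $-h-\rho$ gives
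$$J\,\widetilde\Phi^\lambda(-h)\,J^{-1}=\widetilde\Phi^\lambda(wh+g),$$
with the same $J$ for every $\lambda$.

Now write $\widetilde\Phi^\lambda=\sum_bP_b\widetilde\Phi^b$. Evaluate at $-h$ and conjugate by $J$ to get
$$\widetilde\Phi^\lambda(wh+g)=\sum_bP_b^\circ(h)\,\widetilde\Phi^b(wh+g).$$
By Lemma 5.1, $P_b^\circ(h)=P_b(wh+g)$. The right-hand side equals $P_b(h)$, because $P_b\in k[2L]^{W_\Sigma}$, the vector $g$ annihilates $2L$, and $w$ acts through $W_\Sigma$. So $P_b^\circ=P_b$ for all $b$.

For $\lambda=b+\mu$, the constant $C_{b,\mu}$ is the coefficient of $e^\mu$ in $P_b$, so it is bar-invariant. Dividing by it gives $Q_\mu^\circ=Q_\mu$. ∎
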